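\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{para}[lem]{}
\numberwithin{equation}{lem}

\newcommand{\s}{\mathfrak{S}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\tri}{\trianglelefteq}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\tor}{\operatorname{Tor}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\rhom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\lotimes}{\otimes^{\mathbf{L}}}

\begin{document}

\title{Semidualizing modules and Gauss's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{semidualizing modules, determinantal rings, reflexive modules, tensor products}
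\subjclass[2020]{Primary 13C40; Secondary 13C20, 13D07}

\begin{abstract}
Sather-Wagstaff classified the semidualizing modules over a generic
determinantal ring with coefficients in a normal domain, together with
their reflexivity ordering. We give a short proof of this theorem. Its
main step is to show, by taking greatest common divisors in a polynomial
ring, that over a determinantal ring with coefficients in a field the
tensor product of two nonfree reflexive modules of rank~1 is never
reflexive. The argument needs no induction on the size of the minors and
no computation of the divisor class group, the canonical class, or
symbolic powers.
\end{abstract}

\maketitle

\section{Introduction}

A Cohen-Macaulay ring $R$ with a dualizing module $\omega$ carries two
familiar dualities, given by $\Hom_R(-,R)$ and $\Hom_R(-,\omega)$.
Foxby~\cite{foxby} and Golod~\cite{golod} isolated the property that the
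modules $R$ and $\omega$ share. Over any Noetherian ring $R$, one calls a
finitely generated module $C$ \emph{semidualizing} when
$\ext^{\geq1}_R(C,C)=0$ and the homothety map $R\to\Hom_R(C,C)$ is
bijective. The isomorphism classes of these modules form a set $\s_0(R)$,
which comes with a reflexivity ordering $\tri$; see~\ref{order}.

Our purpose is to give a simpler proof of the following result of
Sather-Wagstaff~\cite[(1.2),(4.5)]{sw}. The symbol $\approx$ stands for a
bijection that preserves and reflects the ordering. The complete
statement, with explicit maps, is Theorem~\ref{main}.

\begin{thm}\label{thmA}
Let $\X$ be an $m\times n$ matrix of variables over a normal domain $A$,
let $0\leq r<\min\{m,n\}$, and let $R$ be the quotient of $A[\X]$ by the
minors of size $r+1$. Then
\[
\s_0(R)\approx
\begin{cases}
\s_0(A) & \text{if $r=0$ or $m=n$,}\\
\s_0(A)\times\{0,1\} & \text{otherwise.}
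\end{cases}
\]
\end{thm}

The proof in~\cite{sw} treats fields first. It uses the known class group
of $R$, the equality of the ordinary and symbolic powers of its
generating primes, and the formula for the canonical class. An induction
reduces the problem to $r=1$, which is settled by counting generators.
General coefficients are then handled by comparing the class groups of
several localizations, with the help of Gorenstein homomorphisms and
change of rings theorems for maps of finite flat dimension.
Sather-Wagstaff, Se and Spiroff~\cite{sss1,sss2,sss3} extended the
theorem to ladders. They simplified the second half by means of a
K\"unneth formula, but their induction over a field takes~\cite[(4.2)]{sw}
as its base case.

We replace the first half by the next statement, which involves no
homological algebra. It is proved in Section~\ref{sec:gauss}.

\begin{thm}\label{thmB}
Let $R$ be as in Theorem~\ref{thmA}, with $A$ a field, and let $M$ and
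$N$ be reflexive $R$-modules of rank~$1$. If $M\otimes_RN$ is reflexive,
then $M$ or $N$ is free.
\end{thm}

The field case follows at once, because every semidualizing module $C$
satisfies $C\otimes_R\Hom_R(C,\omega)\cong\omega$. We never need to know
which module $\omega$ is. Section~\ref{sec:main} passes to arbitrary
normal domains. The only results on determinantal rings that we quote are
the three classical ones in~\ref{det}, all of which are also used
in~\cite{sw}. No result of~\cite{sw,sss1,sss2,sss3} is assumed.

Several ideas are borrowed. The strategy of testing the factorization of
$\omega$ against the multiplication of ideals is from~\cite{sw}. The
substitution $\X\mapsto\Y\Z$ and the description of divisorial ideals by
semi-invariants belong to classical invariant theory;
see~\cite[Sec.~7]{bv}. Sanders~\cite{sanders} applied such a description
to semidualizing modules over invariant rings of finite groups. The
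tensor displayed in~\ref{proofB} appears for $2\times2$ minors
in~\cite[Sec.~2]{sss1}. Finally, Section~\ref{sec:main} is a direct
version of the approach of~\cite{sss2,sss3}: Lemma~\ref{kunneth} is a
form of~\cite[(3.4)]{sss2}, and Lemma~\ref{descent} uses the argument of
Nagata that underlies~\cite[(2.4)]{sss3}.

\section{Background}

All rings are commutative and Noetherian. An unadorned $\otimes$ between
modules or complexes is taken over $\zz$. Everything in this section is
standard.

\begin{para}\label{order}
For semidualizing $R$-modules $C$ and $C'$, the relation $[C]\tri[C']$
means that $\rhom_R(C',C)$ has bounded homology and that the biduality
morphism $C'\to\rhom_R(\rhom_R(C',C),C)$ is an isomorphism. A finitely
generated module $G$ is \emph{totally $C$-reflexive} if its biduality map
$G\to\Hom_R(\Hom_R(G,C),C)$ is bijective and
\[
\ext^{\geq1}_R(G,C)=0=\ext^{\geq1}_R(\Hom_R(G,C),C).
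\]
All of these notions localize. On $\s_0(R)\times\{0,1\}$ we write
$([C],i)\tri([C'],j)$ when $[C]\tri[C']$ and $i\leq j$. A
\emph{dualizing} module is a semidualizing module whose injective
dimension is finite.
\end{para}

\begin{para}\label{div}
Let $R$ be a normal domain. A finitely generated $R$-module $M$ is
reflexive if and only if $\depth M_\p\geq\min\{2,\depth R_\p\}$ for all
primes $\p$; see~\cite[(1.4.1)]{bh}. In particular, the kernel of a map
between reflexive modules is reflexive. Conversely, dualizing a
presentation of $\Hom_R(M,R)$ exhibits a reflexive module $M$ as the
kernel of a map between finite free modules.

Each reflexive module of rank~1 is isomorphic to a fractional ideal. A
reflexive fractional ideal $I$ is determined by its valuations $v_\p(I)$
at the primes of height~1, and every finitely supported family of
integers occurs as such a family of valuations;
see~\cite[Ch.~I]{fossum}. If $R$ is factorial, then $I$ is principal.
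\end{para}

The following facts are well known, see e.g.~\cite{christensen}
and~\cite[(3.4)]{sw}, and we include a proof for completeness.

\begin{lem}\label{basic}
Let $C$ and $C'$ be semidualizing $R$-modules.
\begin{enumerate}[\quad\rm(a)]
\item One has $\depth C_\p=\depth R_\p$ for each prime $\p$. If $R$ is a
normal domain, then $C$ is reflexive of rank~$1$.
\item One has $[C]\tri[C']$ if and only if $C'$ is totally $C$-reflexive.
\item If $R$ is Cohen-Macaulay with dualizing module $\omega$, then
$C\otimes_R\Hom_R(C,\omega)\cong\omega$, and $[R]\tri[\omega]$ holds only
when $R$ is Gorenstein.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose for the moment that $R$ is local with residue field $k$. For a
complex $U$ with finitely generated total homology, put
\[
P_U=\sum_i\rank_k\tor_i^R(k,U)\,t^i,\qquad
I^U=\sum_i\rank_k\ext^i_R(k,U)\,t^i .
\]
The order of $P_U$ is the least degree in which $U$ has homology. For a
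module $U$, the series $I^U$ has order $\depth U$, and it is a polynomial
exactly when $U$ has finite injective dimension. Adjunction gives the
formula~\cite[(1.5.3)]{af2}
\begin{equation}\label{bass}
I^{\rhom_R(U,V)}=P_U\,I^V .
\end{equation}
We apply it to the localizations of $R$.

(a) Compare orders in $I^R=P_CI^C$. Over a normal domain, reflexivity
then follows from~\ref{div}, and $\Hom_R(C,C)\cong R$ forces rank~1.

(b) If $[C]\tri[C']$ and $D=\rhom_R(C',C)$, then $I^{C'}=P_DI^C$. By (a)
the series $P_D$ has order $0$, so $\ext^{\geq1}_R(C',C)=0$. Given this
vanishing, the two conditions in (b) say the same thing.

(c) By (a) the module $C$ is maximal Cohen-Macaulay, so
$\ext^{\geq1}_R(C,\omega)=0$. Since $\omega$ has finite injective
dimension, Hom-evaluation~\cite[(4.4)]{af1} gives
\[
C\lotimes_R\Hom_R(C,\omega)\simeq\rhom_R(\rhom_R(C,C),\omega)\simeq\omega,
\]
and we take homology in degree $0$. If $[R]\tri[\omega]$, then
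\eqref{bass} gives $I^\omega=P_DI^R$ with $D=\rhom_R(\omega,R)$. All
coefficients are nonnegative and $I^\omega$ is a nonzero polynomial, so
$I^R$ is a polynomial.
\end{proof}

\begin{para}\label{det}
From now on, fix integers $0\leq r<\min\{m,n\}$ and an $m\times n$ matrix
$\X$ of variables. For a ring $A$, put $R_A=A[\X]/I_{r+1}(\X)$, so that
$R_A=A\otimes R_\zz$, and write $\x$ for the image of $\X$. Put
$d=(m-r)(n-r)$. We use the following theorems of Hochster and Eagon and
of Svanes; see~\cite[(5.18),(6.3),(8.9)]{bv}.
\begin{enumerate}[\quad\rm(a)]
\item The $A[\X]$-module $R_A$ is perfect of grade $d$. Hence, when $A$
is $\zz$ or a field, $R_A$ is Cohen-Macaulay with dualizing module
$\ext^d_{A[\X]}(R_A,A[\X])$; see~\cite[(3.3.7)]{bh}.
\item If $A$ is a domain, or a normal domain, then so is $R_A$.
\item For a field $k$, the ring $R_k$ is Gorenstein exactly when $r=0$ or
$m=n$.
\end{enumerate}
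Let $\delta$ be the upper left $r\times r$ minor of $\x$. After that
minor is inverted, the defining equations say that the Schur complement
of the upper left block vanishes. They therefore just eliminate the
variables $X_{ij}$ with $i,j>r$. Thus $(R_A)_\delta$ is a localization of
a polynomial ring over $A$, and it is factorial when $A$ is $\zz$ or a
field.
\end{para}

\section{Reflexive modules as modules of polynomials}\label{sec:gauss}

This section proves Theorem~\ref{thmB}. Let $k$ be a field and let $Q$ be
the field of fractions of $R=R_k$. We assume $r>0$, since otherwise
$R=k$.

\begin{para}\label{setup}
Let $\Y$ and $\Z$ be matrices of variables of sizes $m\times r$ and
$r\times n$, and map $R$ to $P=k[\Y,\Z]$ by $\x\mapsto\Y\Z$. Over a
field, every matrix of rank at most $r$ is a product of this shape. So
for each prime $\p$ of $R$, the map from $R$ to its residue field at $\p$
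extends to $P$, and some prime of $P$ lies over $\p$. Taking $\p=0$ shows
that $R\subseteq P$. Moreover,
\begin{equation}\label{cap}
P\cap Q=R.
\end{equation}
Indeed, if $f\in P\cap Q$ had $v_\p(f)<0$ at a height~1 prime $\p$ of
$R$, then $1=f^{-1}f$ would lie in $\p P_\p$, and no prime of $P$ would
lie over $\p$.

Let $u$ and $u'$ be the maximal minors of $\Y$ on rows $1,\dots,r$ and on
rows $2,\dots,r+1$, and let $w$ be the maximal minor of $\Z$ on columns
$1,\dots,r$. These are pairwise nonassociate prime elements of $P$. The
products $uw=\delta$ and $u'w$ are minors of $\x$, so $u'/u\in Q$. For
$a\in\zz$, consider the $R$-module
\[
M_a=P\cap u^aQ=P\cap w^{-a}Q .
\]
Then $M_0=R$ and $M_aM_b\subseteq M_{a+b}$. Give the entries of $\Y$
degree $1$ and those of $\Z$ degree $-1$. All elements of $R$ have degree
$0$, so all elements of $M_a$ are homogeneous of degree $ra$.

Call a subset of $P$ \emph{primitive} if no prime element of $P$ divides
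all of its members. As in Gauss's lemma, a product of two primitive sets
is primitive.
\end{para}

\begin{lem}\label{gauss}
\begin{enumerate}[\quad\rm(a)]
\item If a finitely generated reflexive $R$-submodule $N\subseteq M_a$ is
primitive, then $N=M_a$.
\item Each reflexive $R$-module of rank~$1$ is isomorphic to a primitive
$M_a$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The $Q$-span of $N$ is $u^aQ$. So the $R$-linear maps $N\to R$ are
the multiplications by those $f\in u^{-a}Q$ with $fN\subseteq R$.
Reflexivity says that $N$ contains each element of $u^aQ$ that all such
$f$ multiply into $R$. Since $N$ is primitive and $P$ is factorial, each
such $f$ lies in $P$, and hence $fM_a\subseteq P\cap Q=R$
by~\eqref{cap}. Therefore $M_a\subseteq N$.

(b) The given module becomes free over the factorial ring $R_\delta$.
Clearing denominators, we find that it is isomorphic to an ideal $I$ that
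contains a power of $\delta=uw$. The greatest common divisor of $I$ in
$P$ thus has the form $u^iw^j$. Now apply (a) to
$u^{-i}w^{-j}I\subseteq M_{j-i}$.
\end{proof}

\begin{para}\label{proofB}
\emph{Proof of Theorem~\ref{thmB}.}
By Lemma~\ref{gauss}(b) we may take $M=M_a$ and $N=M_b$, both primitive.
Consider the multiplication map
\[
\mu\colon M_a\otimes_RM_b\longrightarrow M_{a+b}.
\]
It is nonzero and its source is torsion-free of rank~1, so it is
injective. Its image is then reflexive and primitive, so $\mu$ is
bijective by Lemma~\ref{gauss}(a).

We must show that $ab=0$. Suppose not. Transposing the matrices exchanges
the roles of $u$ and $w$, and so changes the signs of $a$ and $b$. We may
also exchange $M$ and $N$, and can therefore assume $a\geq|b|>0$. Let
$\pi\colon P\to k[\Y]$ be the substitution $\Z\mapsto0$.

If $b<0$, then $M_b$ lies in negative degree, so $\pi(M_b)=0$ and
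$\pi\mu=0$. But $u^{a+b}$ belongs to $M_{a+b}$ and is not killed by
$\pi$. Hence $\mu$ is not surjective.

If $b>0$, then $\mu$ kills the element
\[
\theta=u^a\otimes u^{b-1}u'-u^{a-1}u'\otimes u^b .
\]
Since $\pi(R)=k$, the map $\pi$ induces a map
$M_a\otimes_RM_b\to k[\Y]\otimes_kk[\Y]$. It sends $\theta$ to a nonzero
element, because $u^a$ and $u^{a-1}u'$ are linearly independent over $k$.
Hence $\mu$ is not injective. In both cases we have a contradiction.\qed
\end{para}

\section{The classification}\label{sec:main}

We start with coefficients in a field, recovering~\cite[(4.2)]{sw}.

\begin{thm}\label{field}
If $k$ is a field and $\omega$ is a dualizing module for $R=R_k$, then
$\s_0(R)=\{[R],[\omega]\}$. The two classes coincide exactly when $r=0$
or $m=n$.
\end{thm}

\begin{proof}
Let $C$ be semidualizing and put $C'=\Hom_R(C,\omega)$. The modules $C$
and $\omega$ are reflexive of rank~1 by Lemma~\ref{basic}(a). So is $C'$,
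as it is the kernel of a map between finite direct sums of copies of
$\omega$. Lemma~\ref{basic}(c) gives $C\otimes_RC'\cong\omega$. By
Theorem~\ref{thmB}, either $C\cong R$, or else $C'\cong R$ and
$C\cong\omega$.

If $R$ is Gorenstein, this argument applies with $R$ in place of $\omega$
and shows that there is just one class. Otherwise $\omega\not\cong R$.
Now use~\ref{det}(c).
\end{proof}

Here is the full form of Theorem~\ref{thmA}, which is~\cite[(4.5)]{sw}.

\begin{thm}\label{main}
Let $A$ be a normal domain and put $R=R_A$.
\begin{enumerate}[\quad\rm(a)]
\item When $r=0$ or $m=n$, the rule $[B]\mapsto[B\otimes_AR]$ gives
$\s_0(A)\approx\s_0(R)$.
\item When $r>0$ and $m\neq n$, the rules
\[
([B],0)\mapsto[\ext^d_{A[\X]}(R,B\otimes_AA[\X])],\qquad
([B],1)\mapsto[B\otimes_AR]
\]
give $\s_0(A)\times\{0,1\}\approx\s_0(R)$.
\end{enumerate}
In particular, $\s_0(R)$ is finite exactly when $\s_0(A)$ is finite, and
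$\tri$ is transitive on $\s_0(R)$ exactly when it is transitive on
$\s_0(A)$.
\end{thm}

The proof is given in~\ref{proofmain}, after three lemmas. We keep $A$
and $R$ as in the theorem and let $K$ be the field of fractions of $A$.

\begin{lem}\label{kunneth}
Let $S$ be a finitely generated $\zz$-algebra, and let $L$ and $L'$ be
finitely generated $S$-modules with $\ext^q_S(L',L)=0$ for $q\neq e$.
Assume that $S$, $L$, $L'$ and $\ext^e_S(L',L)$ are free Abelian groups.
For finitely generated $A$-modules $B$ and $B'$ and all $p$, there are
$(A\otimes S)$-linear isomorphisms
\[
\ext^p_A(B',B)\otimes\ext^e_S(L',L)\cong
\ext^{p+e}_{A\otimes S}(B'\otimes L',B\otimes L).
\]
For $p=e=0$, the isomorphism is given by the tensor product of maps.
\end{lem}

\begin{proof}
Take resolutions $F\to B'$ and $G\to L'$ by finite free modules over $A$
and $S$. The complexes $G$ and $\Hom_S(G,L)$ consist of free Abelian
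groups and have free homology. Over $\zz$, each is therefore the direct
sum of its homology and a contractible complex. So if $H$ is either of
them, the natural map
$\mathrm{H}(U)\otimes\mathrm{H}(H)\to\mathrm{H}(U\otimes H)$ is bijective
for every complex $U$. Thus $F\otimes G$ is a free resolution of
$B'\otimes L'$, and the lemma follows by taking homology in
\[
\Hom_A(F,B)\otimes\Hom_S(G,L)\cong\Hom_{A\otimes S}(F\otimes G,B\otimes L).
\qedhere
\]
\end{proof}

\begin{para}\label{L}
Put $T=R_\zz$, and consider the semidualizing $T$-modules
\[
L_0=\ext^d_{\zz[\X]}(T,\zz[\X]),\qquad L_1=T .
\]
They are reflexive of rank~1 over the normal domain $T\supseteq\zz$. In
the standard grading, their components are finitely generated and
torsion-free over $\zz$. Hence $L_0$ and $L_1$ are nonzero free Abelian
groups, and the functors $-\otimes L_i$ are faithfully exact. For each
finitely generated $A$-module $B$ we have
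\begin{equation}\label{ident}
B\otimes L_0\cong\ext^d_{A[\X]}(R,B\otimes_AA[\X]),\qquad
B\otimes L_1\cong B\otimes_AR .
\end{equation}
The first isomorphism is Lemma~\ref{kunneth} with $S=L=\zz[\X]$, $L'=T$
and $B'=A$. With $K$ in place of $A$ and $B$, it shows that
$K\otimes L_0$ is a dualizing module for $R_K$.
\end{para}

\begin{lem}\label{transfer}
Let $B$ and $B'$ be finitely generated $A$-modules and let
$i,j\in\{0,1\}$.
\begin{enumerate}[\quad\rm(a)]
\item The $R$-module $B\otimes L_i$ is semidualizing if and only if $B$
is semidualizing.
\item If $B$ and $B'$ are semidualizing and $i\leq j$, then
$[B\otimes L_i]\tri[B'\otimes L_j]$ if and only if $[B]\tri[B']$.
\end{enumerate}
\end{lem}

\begin{proof}
We apply Lemma~\ref{kunneth} with $S=T$ and $e=0$.

(a) We get $\ext^p_R(B\otimes L_i,B\otimes L_i)\cong\ext^p_A(B,B)\otimes T$.
For $p=0$, this identifies the homothety map of $B\otimes L_i$ with that
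of $B$ tensored with $T$. The claim follows by faithful exactness.

(b) As $i\leq j$, the module $L_j$ is $T$ or $L_i$. It is thus totally
$L_i$-reflexive, and its dual $L_j^\dagger=\Hom_T(L_j,L_i)$ is $L_i$ or
$T$. With $B^\dagger=\Hom_A(B',B)$, we get
\begin{align*}
\ext^p_R(B'\otimes L_j,B\otimes L_i)
  &\cong\ext^p_A(B',B)\otimes L_j^\dagger,\\
\ext^p_R(B^\dagger\otimes L_j^\dagger,B\otimes L_i)
  &\cong\ext^p_A(B^\dagger,B)\otimes L_j .
\end{align*}
For $p=0$, these identify the biduality map of $B'\otimes L_j$ with that
of $B'$ tensored with $L_j$, since both send $b\otimes l$ to the map
$f\otimes g\mapsto f(b)\otimes g(l)$. By faithful exactness,
$B'\otimes L_j$ is totally $(B\otimes L_i)$-reflexive if and only if $B'$
is totally $B$-reflexive. Now use Lemma~\ref{basic}(b).
\end{proof}

\begin{lem}\label{descent}
Let $C$ be a reflexive $R$-module such that
$K\otimes_AC\cong K\otimes L_i$ over $R_K$. Then $C\cong B\otimes L_i$
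for some finitely generated $A$-module $B$.
\end{lem}

\begin{proof}
The $R$-module $L=A\otimes L_i$ is free over $A$, and it is reflexive of
rank~1 by Lemmas~\ref{transfer}(a) and~\ref{basic}(a). Using the given
isomorphism, realize $C$ and $L$ as fractional ideals of $R$ with
$KC=KL$.

Let $\p$ be a height~1 prime of $A$. By~\ref{det}(b) the ideal $\p R$ is
a prime lying over $\p$, and a uniformizer of $A_\p$ generates the
maximal ideal of $R_{\p R}$. So $\p R$ has height~1 and $v_{\p R}$
extends $v_\p$. Let $B$ be the reflexive fractional ideal of $A$ with
\[
v_\p(B)=v_{\p R}(C)-v_{\p R}(L)\qquad\text{for all such $\p$.}
\]
Then $BL$ and $C$ have the same valuation at each $\p R$. Any other
height~1 prime of $R$ contains no $\p R$, so it contracts to zero in $A$,
and the valuations agree there because $KC=KL$.

Choose an exact sequence $0\to B\to A^s\to A^t$. Since $L$ is free over
$A$, the module $BL\cong B\otimes_AL$ is the kernel of a map
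$L^s\to L^t$, and so it is reflexive. By~\ref{div} we conclude that
$C=BL\cong B\otimes L_i$.
\end{proof}

\begin{para}\label{proofmain}
\emph{Proof of Theorem~\ref{main}.}
If $r=0$ then $R=A$, so assume $r>0$. Put $J=\{1\}$ if $m=n$, and
$J=\{0,1\}$ otherwise. By~\eqref{ident}, the map in the theorem is
\[
h\colon\s_0(A)\times J\to\s_0(R),\qquad h([B],i)=[B\otimes L_i],
\]
and it is well defined by Lemma~\ref{transfer}(a). By
Theorem~\ref{field}, the modules $K\otimes L_i$ with $i\in J$ represent
the elements of $\s_0(R_K)$ without repetition. A semidualizing
$A$-module $B$ has rank~1, so
\begin{equation}\label{generic}
K\otimes_A(B\otimes L_i)\cong K\otimes L_i .
\end{equation}

\emph{Surjectivity.} If $C$ is a semidualizing $R$-module, then $C$ is
reflexive and its localization $K\otimes_AC$ is isomorphic to
$K\otimes L_i$ for some $i\in J$. Lemma~\ref{descent} gives
$C\cong B\otimes L_i$, and $B$ is semidualizing by
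Lemma~\ref{transfer}(a).

\emph{Injectivity.} The module $B\otimes L_i$ determines $i$
by~\eqref{generic}. To recover $B$, let $T\to\zz$ send $\x$ to the matrix
with an $r\times r$ identity block in the upper left corner and zeros
elsewhere. This map sends $\delta$ to $1$, so it factors through the
factorial ring $T_\delta$, over which $(L_i)_\delta$ is free of rank~1.
Hence $L_i\otimes_T\zz\cong\zz$, and base change along the induced map
$R\to A$ takes $B\otimes L_i$ to $B$.

\emph{Ordering.} In view of Lemma~\ref{transfer}(b), it remains to
exclude a relation $[B\otimes L_1]\tri[B'\otimes L_0]$ when $m\neq n$.
By~\eqref{generic}, such a relation would localize to
$[R_K]\tri[K\otimes L_0]$. Then $R_K$ would be Gorenstein by
Lemma~\ref{basic}(c), contrary to~\ref{det}(c).

The statements on finiteness and transitivity follow because $J$ is a
nonempty finite chain.\qed
\end{para}

\end{document}
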